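\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathcal C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\be}{{\mathbf 1}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\Ve}{\mathrm{Vec}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\comod}{\text{-}\mathrm{comod}}

\title[Module categories over $SL_q(2)$ without tilting modules]
{Module categories over representations of $SL_q(2)$ without tilting modules}
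\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} We give a short elementary proof of Ostrik's classification of
semisimple module categories over the representations of quantum $SL(2)$. It treats
all $q$ and all characteristics at once.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field, let $q\in k^*$, and let $\C_q$ be the
category of finite dimensional comodules over $SL_q(2)$. A semisimple module category
over $\C_q$ with finitely many simple objects determines a graph, together with bilinear
forms on its spaces of edges. One wants to know which such data occur and whether they
determine the module category. Etingof and Ostrik \cite{EO} answered this for
$k=\mathbb C$ and $q$ not a root of unity, and Ostrik \cite{O} answered it in general.

The proof in \cite{O} constructs a functor on tilting modules by integral quantum
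Schur--Weyl duality. It then extends the functor to $\C_q$, using the derived category,
the Frobenius morphism, the tensor product theorem and a comparison with the complex
case. Extension problems of this kind are now handled by the theory of abelian envelopes,
see \cite{BEO,Co,CEOP} and the recent criterion \cite[Theorem 2.4]{FGH}. This shortens
the second step, but one still needs Schur--Weyl duality and the theory of tilting
modules, and one still has to decide for which graphs the functor is faithful.

In this note we prove the theorem of \cite{O} using nothing about $SL_q(2)$ beyond its
definition. We never look at simple modules, tilting modules or derived categories, and
there are no cases according to $q$ or the characteristic. The only results we quote are
textbook ones: Tannaka reconstruction, the Perron--Frobenius theorem, and the list of
graphs with largest eigenvalue less than $2$. We show that a graph with forms comes from
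a module category exactly when its vertex idempotents are nonzero in a certain algebra
$B$, and we compute this algebra:
$$B\cong (\Pi\otimes_R\Pi)/\mathrm{Im}(\omega-1).$$
Here $\Pi$ is the preprojective algebra, $R$ is its degree zero part, and $\omega$ is an
operator of degree $2$. It is nilpotent for graphs of ADET type and injective for all
other connected graphs, which gives both directions of the classification.

The closest earlier argument is due to Bichon \cite{Bi}. For a graph with one vertex, $B$
is his Hopf--Galois object, which he proves to be nonzero by the diamond lemma. The
reduction to a nonvanishing statement follows his strategy, and our identities
(\ref{four}) correspond to his four families of ambiguities. For the compact group
$SU_q(2)$, De Commer and Yamashita \cite[\S 5]{DY} attach an algebra of this kind to a
weighted graph, starting from the module category. The idea of evaluating a tensor
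functor on the regular comodule is Ulbrich's \cite{U}. Section \ref{refl} is the
reflection functor argument of \cite{BGP,DR}; for related exact sequences see
\cite{CN,CE}. What we add is the description of $B$ above, for any graph, and the
resulting proof of the classification.

\section{Main Theorem}
\subsection{Quantum $SL(2)$}\label{prel}
Categories and functors are $k$-linear, tensor functors are strong monoidal, and comodules
are left comodules. We write $\Ve$ and $L\comod$ for the categories of finite dimensional
vector spaces and of finite dimensional comodules over a bialgebra $L$.

The Hopf algebra $H=SL_q(2)$ has generators $a,b,c,d$ and relations
\begin{equation}\label{rel}
\begin{gathered}
ba=qab,\quad db=qbd,\quad ca=qac,\quad dc=qcd,\quad bc=cb,\\
ad-q^{-1}bc=1=da-qbc.
\end{gathered}
\end{equation}
Its coalgebra structure is the one for which
\begin{equation}\label{coact}
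\xi\mapsto a\otimes\xi+b\otimes\eta,\qquad \eta\mapsto c\otimes\xi+d\otimes\eta
\end{equation}
is a coaction on the space $\bV$ with basis $\xi,\eta$. Thus $\bV\in\C_q=H\comod$. Define
$\bE:\bV\otimes\bV\to k$ and $\bC:k\to\bV\otimes\bV$ by
$$\bE(\xi,\xi)=\bE(\eta,\eta)=0,\quad \bE(\xi,\eta)=-q,\quad \bE(\eta,\xi)=1,\quad
\bC(1)=\xi\otimes\eta-q^{-1}\eta\otimes\xi.$$
Then
\begin{equation}\label{tl}
(\bE\otimes\id)(\id\otimes\bC)=\id=(\id\otimes\bE)(\bC\otimes\id),\qquad
\bE\bC=-q-q^{-1}.
\end{equation}

Suppose that an arbitrary bialgebra coacts on the space $\bV$ by formulas of the form
(\ref{coact}). Comparing coefficients, we find that $\bE$ and $\bC$ are comodule maps
exactly when, respectively,
\begin{gather*}
ba=qab,\quad dc=qcd,\quad ad-q^{-1}bc=1=da-qcb;\\
ca=qac,\quad db=qbd,\quad ad-q^{-1}cb=1=da-qbc.
\end{gather*}
Together these conditions are equivalent to (\ref{rel}). In particular $\bE$ and $\bC$ are
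morphisms in $\C_q$.

\subsection{Statement of the Main Theorem}\label{stat}
Let $\M$ be a semisimple category whose simple objects are indexed by a finite set $I$.
Let $R=k^I$, with primitive idempotents $e_i$. We identify $\Fun(\M,\M)$ with the category
$\cA$ of finite dimensional $R$-bimodules under $\otimes_R$. Such a bimodule $V$ is an
$I\times I$-graded space with components $V_{ij}=e_iVe_j$. As in \cite{O}, a
$\C_q$-module structure on $\M$ is an exact tensor functor $F:\C_q\to\cA$. Two module
categories are equivalent when their tensor functors become isomorphic after a relabeling
of the simple objects.

A {\em modulated graph} is an object $V\in\cA$ with a bimodule map $E:V\otimes_RV\to R$
whose components $E_{ij}:V_{ij}\otimes V_{ji}\to k$ are nondegenerate. The matrix
$A=(\dim V_{ij})$ is then symmetric, so it is the adjacency matrix of a graph $\Gamma$ (a
loop contributes $1$ to the diagonal). The graphs of {\em ADET type} are the simply laced
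Dynkin diagrams and the tadpoles, that is, the diagrams $A_n$, $n\ge1$, with a loop added
at one end. They are exactly the connected graphs whose largest eigenvalue is less than
$2$, see \cite[\S1.4]{GHJ} and \cite{EO}.

\begin{theorem}[\cite{O}]\label{main}
The assignment $F\mapsto(F(\bV),F(\bE))$ is a bijection from the equivalence classes of
semisimple $\C_q$-module categories with finitely many simple objects to the isomorphism
classes of triples consisting of

1) a finite set $I$;

2) a finite dimensional $I\times I$-graded space $V$ with $\dim V_{ij}=\dim V_{ji}$,
whose graph $\Gamma$ has no connected component of ADET type;

3) nondegenerate bilinear forms $E_{ij}:V_{ij}\otimes V_{ji}\to k$ satisfying
$$\sum_{j\in I}\Tr(E_{ij}(E_{ji}^t)^{-1})=-q-q^{-1}\quad\text{for all }i\in I.\eqno(*)$$
\end{theorem}

For a modulated graph there is a unique bimodule map $C:R\to V\otimes_RV$, written
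$C(1)=\sum_sv_s\otimes v^s$, such that
\begin{equation}\label{zig}
\sum_sE(v,v_s)v^s=v=\sum_sv_sE(v^s,v)\qquad(v\in V).
\end{equation}
Its component in $V_{ij}\otimes V_{ji}$ has the matrix $E_{ji}^{-1}$, so $(*)$ says that
$\sum_sE(v_s,v^s)=-q-q^{-1}$. Conversely, (\ref{zig}) forces $E$ to be nondegenerate.
Applying a tensor functor $F$ to (\ref{tl}), we see that $(F(\bV),F(\bE))$ is a modulated
graph satisfying $(*)$, with $C=F(\bC)$. We call it the modulated graph of $F$.

\subsection{Framings and the universal property}
We use Tannaka reconstruction in the following standard form, see
\cite[\S\S1.10, 5.4]{EGNO} and \cite{S}. Let $\cD$ be an essentially small abelian monoidal
category with an exact faithful tensor functor $G:\cD\to\Ve$. Then there are a bialgebra
$L$ and a tensor equivalence $\cD\simeq L\comod$ which turns $G$ into the forgetful
functor. Moreover, the tensor functors $H\comod\to L\comod$ commuting with the forgetful
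tensor functors are exactly those induced by bialgebra maps $H\to L$.

By a functor {\em over $\Ve$} we mean a tensor functor $K:\C_q\to\cD$ together with an
identification of $GK$ with the forgetful tensor functor.

\begin{lemma}\label{univ}
Let $(\cD,G)$ be as above. Let $W\in\cD$ satisfy $G(W)=\bV$, and assume that $\bE$ and
$\bC$ are the images of morphisms $W\otimes W\to\be$ and $\be\to W\otimes W$. Then there
is a functor $K:\C_q\to\cD$ over $\Ve$ with an isomorphism $K(\bV)\cong W$ inducing the
identity of $\bV$. It is exact, and it is unique up to isomorphism of tensor functors.
\end{lemma}

\begin{proof} We may take $\cD=L\comod$, so that $W$ is a coaction of $L$ on the space
$\bV$. We are then looking for a bialgebra map $H\to L$ which sends $a,b,c,d$ to the
coefficients of this coaction. By \ref{prel} these coefficients satisfy (\ref{rel}), so
there is exactly one such map.
\end{proof}

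The category $\cA$ has no faithful tensor functor to $\Ve$ when $|I|>1$, so we apply the
Lemma to an auxiliary category. Let $U$ be a right $R$-module, possibly infinite
dimensional, which is {\em faithful}: $Ue_i\ne0$ for all $i$. Let $\cD(U)$ be the category
of triples $(M,X,\theta)$, where $M\in\cA$, $X\in\Ve$, and
$$\theta:U\otimes_RM\longrightarrow X\otimes U$$
is an isomorphism of right $R$-modules. A morphism $(M,X,\theta)\to(M',X',\theta')$ is a
pair of morphisms $f:M\to M'$, $g:X\to X'$ with
$\theta'(\id\otimes f)=(g\otimes\id)\theta$. The tensor product is
$$(M,X,\theta)\otimes(M',X',\theta')=
\bigl(M\otimes_RM',\ X\otimes X',\ (\id\otimes\theta')(\theta\otimes\id)\bigr),$$
and the unit is $(R,k,\id)$. The functors $U\otimes_R-$ and $-\otimes U$ are exact. Hence
$\cD(U)$ is abelian, with kernels and cokernels taken componentwise, and its projections
to $\cA$ and $\Ve$ are exact tensor functors. The projection $G$ to $\Ve$ is faithful: if
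$g=0$ then $\id_U\otimes f=0$, so $f=0$ because $U$ is faithful.

\begin{definition} A {\em framing} of a modulated graph $(V,E)$ is a faithful right
$R$-module $U$ with an object $W=(V,\bV,\theta)\in\cD(U)$ such that
$(E,\bE):W\otimes W\to\be$ and $(C,\bC):\be\to W\otimes W$ are morphisms in $\cD(U)$.
\end{definition}

\begin{proposition}\label{frame}
{\em (i)} A modulated graph is isomorphic to that of an exact tensor functor
$\C_q\to\cA$ if and only if it has a framing.

{\em (ii)} Exact tensor functors $\C_q\to\cA$ with isomorphic modulated graphs are
isomorphic.
\end{proposition}

\begin{proof} (i) Given a framing, Lemma \ref{univ} provides $K:\C_q\to\cD(U)$ with
$K(\bV)\cong W$. Since $G$ is faithful, $K(\bE)$ corresponds to $(E,\bE)$. The composition
of $K$ with the projection to $\cA$ is the required functor.

Conversely, let $F$ be an exact tensor functor. Every comodule is the union of its finite
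dimensional subcomodules, so $F$ extends by direct limits to an exact tensor functor from
all comodules to all bimodules. Put $U=F(H)$. It contains $F(\be)=R$, so it is faithful.
For $X\in\C_q$, let $\underline X$ be the underlying space with the trivial coaction. In
Sweedler's notation,
$$\tau_X:H\otimes X\to\underline X\otimes H,\qquad
h\otimes z\mapsto z_{(0)}\otimes hz_{(-1)},$$
is an isomorphism of comodules, with inverse
$z\otimes h\mapsto hS(z_{(-1)})\otimes z_{(0)}$. It is natural in $X$, and it satisfies
$\tau_\be=\id$ and $\tau_{X\otimes Y}=(\id\otimes\tau_Y)(\tau_X\otimes\id)$. Applying $F$
gives isomorphisms $\theta_X:U\otimes_RF(X)\to\underline X\otimes U$ with the same
properties. In other words,
$$\hat F:\C_q\to\cD(U),\qquad X\mapsto(F(X),\underline X,\theta_X),$$
is a functor over $\Ve$ which lifts $F$. The object $\hat F(\bV)$ is a framing.

(ii) Let $F'$ be a second functor, with lift $\hat F':\C_q\to\cD(U')$, and identify both
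modulated graphs with $(V,E)$. Define the category $\cD(U,U')$ of quadruples
$(M,X,\theta,\theta')$ in the same way as $\cD(U)$, with one isomorphism for $U$ and one
for $U'$. Lemma \ref{univ} applies to its object $(V,\bV,\theta_\bV,\theta'_\bV)$ and gives
$K:\C_q\to\cD(U,U')$. By the uniqueness in that Lemma, the projections of $K$ to $\cD(U)$
and $\cD(U')$ are isomorphic to $\hat F$ and $\hat F'$. Hence $F$ and $F'$ are both
isomorphic to the projection of $K$ to $\cA$.
\end{proof}

Next we describe framings by generators and relations. Let $(V,E)$ be a modulated graph
satisfying $(*)$. In the tensor algebra of $V\oplus V$ over $R$, write $x_v$ and $y_v$ for
the two copies of $v\in V$. Let $Q$ be the quotient of this algebra by the relations
\begin{equation}\label{comm}
y_vx_w=q\,x_vy_w+E(v,w)\qquad(v,w\in V).
\end{equation}
Let $B$ be the quotient of $Q$ by the ideal generated by the three elements
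$$\alpha=\sum_sx_{v_s}x_{v^s},\qquad \beta=\sum_sx_{v_s}y_{v^s}-1,\qquad
\gamma=\sum_sy_{v_s}y_{v^s}.$$
By (\ref{comm}) and $(*)$, we have in $Q$
\begin{equation}\label{yx}
\sum_sy_{v_s}x_{v^s}=q(\beta+1)-q-q^{-1}=q\beta-q^{-1}.
\end{equation}

\begin{lemma}\label{Bmod}
$(V,E)$ has a framing if and only if $e_i\ne0$ in $B$ for all $i\in I$.
\end{lemma}

\begin{proof} The formula $\theta(u\otimes v)=\xi\otimes ux_v+\eta\otimes uy_v$ identifies
right $R$-linear maps $\theta:U\otimes_RV\to\bV\otimes U$ with right actions on $U$ of the
tensor algebra of $V\oplus V$ which extend the action of $R$. The map
$(\id\otimes\theta)(\theta\otimes\id)$ sends $u\otimes v\otimes w$ to
$$\xi\otimes\xi\otimes ux_vx_w+\xi\otimes\eta\otimes ux_vy_w+
\eta\otimes\xi\otimes uy_vx_w+\eta\otimes\eta\otimes uy_vy_w.$$
So compatibility with $(E,\bE)$ means that (\ref{comm}) holds on $U$. Granting this,
compatibility with $(C,\bC)$ means, in view of (\ref{yx}), that $\alpha,\beta,\gamma$ act
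by zero. When both conditions hold, $\theta$ is automatically invertible. Indeed, put
$$\psi(\xi\otimes u+\eta\otimes u')=\sum_s(u'x_{v_s}-q\,uy_{v_s})\otimes v^s.$$
Then $\theta\psi=\id$ by (\ref{yx}) and the vanishing of $\alpha,\beta,\gamma$, and
$\psi\theta=\id$ by (\ref{comm}) and (\ref{zig}). Thus a framing is the same as a right
$B$-module $U$ with all $Ue_i\ne0$. If one exists, then all $e_i$ are nonzero in $B$. If
all $e_i$ are nonzero in $B$, take $U=B$.
\end{proof}

It remains to decide when $e_i\ne0$ in $B$. In \ref{refl} we study an operator $\omega$ on
two copies of the preprojective algebra, and in \ref{key} we show that $B$ is the cokernel
of $\omega-1$.

\subsection{Reflections}\label{refl}
Here $(V,E)$ is any modulated graph; condition $(*)$ is not needed. Let
$T=\bigoplus_nT^n$ be the tensor algebra of $V$ over $R$. The {\em preprojective algebra}
$\Pi=\bigoplus_n\Pi_n$ is the quotient of $T$ by the ideal $N$ generated by $C(1)$. We put
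$\Pi_{-1}=0$. Since $N_{n+1}=N_nV+T^{n-1}C(1)=VN_n+C(1)T^{n-1}$, we have for $n\ge0$ exact
sequences of bimodules
\begin{gather}
\Pi_{n-1}\xrightarrow{\ \nu\ }\Pi_n\otimes_RV\xrightarrow{\ \mu\ }\Pi_{n+1}\to0,
\label{right}\\
\Pi_{n-1}\xrightarrow{\ \nu'\ }V\otimes_R\Pi_n\xrightarrow{\ \mu'\ }\Pi_{n+1}\to0.
\label{left}
\end{gather}
Here $\mu$ and $\mu'$ are the multiplications, $\nu(p)=\sum_spv_s\otimes v^s$ and
$\nu'(p)=\sum_sv_s\otimes v^sp$. Fix $i\in I$ and consider the right $R$-modules
$P_n=e_i\Pi_n$.

\begin{lemma}\label{inj}
If $P_n\ne0$, then $\nu:P_{n-1}\to P_n\otimes_RV$ is injective.
\end{lemma}

\begin{proof} Let $\cE_n$ be the space of pairs $(f,g)$ of $R$-linear endomorphisms of
$P_{n-1}$ and $P_n$ such that $g(pv)=f(p)v$ for all $p\in P_{n-1}$, $v\in V$. By
(\ref{zig}) we have $pv=(\id\otimes E)(\nu(p)\otimes v)$, so this condition is equivalent
to $(g\otimes\id)\nu=\nu f$.

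We claim that $\cE_n=k\cdot(\id,\id)$ whenever $P_n\ne0$. The claim for a given $n$ implies
the Lemma for that $n$. Indeed, if $f$ is an $R$-linear projection of $P_{n-1}$ onto the
kernel of $\nu$, then $(f,0)\in\cE_n$, and so $f=0$.

The claim holds for $n=0$, as $P_{-1}=0$ and $P_0=ke_i$. Suppose that $P_{n+1}\ne0$. Then
$P_n\ne0$, so by induction $\cE_n$ consists of scalars and $\nu$ is injective on $P_{n-1}$.
Let $(g,h)\in\cE_{n+1}$, so that $h\mu=\mu(g\otimes\id)$ on $P_n\otimes_RV$. Then
$g\otimes\id$ preserves $\ker\mu=\nu(P_{n-1})\cong P_{n-1}$, which gives an $f$ with
$(f,g)\in\cE_n$. Hence $g$ is a scalar, and $h$ is the same scalar because $\mu$ is onto.
\end{proof}

Define a bimodule endomorphism $\omega$ of $\Pi\otimes_R\Pi$, of bidegree $(1,1)$, by
$$\omega(p\otimes p')=\sum_spv_s\otimes v^sp'.$$
Thus $\omega=(\id\otimes\mu')(\nu\otimes\id)=(\mu\otimes\id)(\id\otimes\nu')$.

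\begin{lemma}\label{omega}
Let $\Gamma_i$ be the connected component of $i$ in $\Gamma$. The restriction of $\omega$
to $e_i\Pi\otimes_R\Pi$ is nilpotent if $\Gamma_i$ is of ADET type, and injective otherwise.
\end{lemma}

\begin{proof} Let $\lambda\ge0$ be the largest eigenvalue of $\Gamma_i$ and let
$(r_j)_{j\in\Gamma_i}$ be a positive eigenvector for it. Put
$\delta_n=\sum_{j\in\Gamma_i}r_j\dim P_ne_j$. Then $\delta_{-1}=0$, $\delta_0>0$, and
$\delta_n>0$ if and only if $P_n\ne0$. By (\ref{right}) and Lemma \ref{inj},
$$\delta_{n+1}=\lambda\delta_n-\delta_{n-1}\qquad\text{whenever }\delta_n>0.$$

Suppose that $\Gamma_i$ is of ADET type, so $\lambda=2\cos t$ with $0<t\le\pi/2$. If all
$P_n$, $n\ge0$, were nonzero, we would get $\delta_n=\delta_0\sin((n+1)t)/\sin t$, which is
negative for some $n$. So $P_n=0$ for all large $n$, and $\omega$ is nilpotent on
$e_i\Pi\otimes_R\Pi$.

Otherwise $\lambda\ge2$, and induction gives
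$\delta_{n+1}-\delta_n\ge\delta_n-\delta_{n-1}>0$. So all $P_n$, $n\ge0$, are nonzero, and
$\nu$ is injective on $e_i\Pi$ by Lemma \ref{inj}. We show that $\omega$ is injective on
$P_m\otimes_R\Pi_n$ for all $m$, by induction on $n$ starting from the trivial case $n=-1$.
Let $z\in P_m\otimes_R\Pi_n$ with $\omega z=0$. By (\ref{left}),
$$(\nu\otimes\id)z=(\id\otimes\nu')z'\qquad\text{for some }
z'\in P_{m+1}\otimes_R\Pi_{n-1}.$$
Applying $\mu\otimes\id$ gives $0=\omega z'$. Hence $z'=0$ by induction, and then $z=0$
because $\nu\otimes\id$ is injective.
\end{proof}

\subsection{Key Lemma}\label{key}
We now assume $(*)$ again. Let $x,y:T\to Q$ be the algebra maps over $R$ given by
$v\mapsto x_v$ and $v\mapsto y_v$, and let $T_x,T_y$ be their images.

\begin{lemma}\label{klemma}
The map $f\otimes g\mapsto x(f)y(g)$ induces an isomorphism of $R$-bimodules
$$(\Pi\otimes_R\Pi)/\mathrm{Im}(\omega-1)\cong B.$$
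\end{lemma}

\begin{proof} {\bf Step 1.} {\em The map $T\otimes_RT\to Q$, $f\otimes g\mapsto x(f)y(g)$,
is bijective.}

It is onto by (\ref{comm}). Let the generators of $Q$ act on $T\otimes_RT$ from the right
by
$$(f\otimes g)y_w=f\otimes gw,\qquad (f\otimes1)x_w=fw\otimes1,\qquad
(zy_v)x_w=q(zx_v)y_w+zE(v,w).$$
The last formula is a recursive definition: it gives the action of the $x_w$ on
$T\otimes_RT^{n+1}=(T\otimes_RT^n)\otimes_RV$ in terms of their action on
$z\in T\otimes_RT^n$. It also says that (\ref{comm}) holds, so $T\otimes_RT$ is a
$Q$-module. Injectivity follows from $(1\otimes1)x(f)y(g)=f\otimes g$.

{\bf Step 2.} {\em The ideal of $Q$ generated by $\alpha,\beta,\gamma$ is
$J=T_x\alpha Q+T_x\beta T_y+Q\gamma T_y$.}

From (\ref{zig}), (\ref{comm}) and (\ref{yx}) we obtain
\begin{equation}\label{four}
\begin{aligned}
y_v\alpha&=qx_v(q\beta-q^{-1})+x_v=q^2x_v\beta,&\qquad
y_v\beta&=qx_v\gamma+y_v-y_v=qx_v\gamma,\\
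\gamma x_v&=q(q\beta-q^{-1})y_v+y_v=q^2\beta y_v,&\qquad
\beta x_v&=q\alpha y_v+x_v-x_v=q\alpha y_v.
\end{aligned}
\end{equation}
Since $Q=T_xT_y$, the right column gives $Q\beta\subset T_x\beta+Q\gamma$ and
$\beta Q\subset\beta T_y+\alpha Q$. Therefore $J$ contains $Q\beta T_y$ and $T_x\beta Q$.
Write $x_V,y_V$ for the two copies of $V$. Repeated use of (\ref{comm}) gives
$y_VT_x\subset T_x+T_xy_V$ and $T_yx_V\subset T_y+x_VT_y$. So by (\ref{four})
\begin{align*}
y_VJ&\subset J+T_xy_V\alpha Q+T_xy_V\beta T_y\subset J+T_x\beta Q+Q\gamma T_y=J,\\
Jx_V&\subset J+T_x\beta x_VT_y+Q\gamma x_VT_y\subset J+T_x\alpha Q+Q\beta T_y=J.
\end{align*}
Clearly $T_xJT_y\subset J$ as well. Thus $J$ is an ideal, which proves Step 2.

Finally, Step 1 identifies $T_x\alpha Q=T_x\alpha T_xT_y$ with $N\otimes_RT$, and
$Q\gamma T_y=T_xT_y\gamma T_y$ with $T\otimes_RN$. The quotient of $Q$ by these two
subspaces is $\Pi\otimes_R\Pi$, and in it $x(f)\beta y(g)$ becomes
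$(\omega-1)(f\otimes g)$. Since $B=Q/J$, the Lemma follows.
\end{proof}

\subsection{Proof of the Main Theorem}
By \ref{stat}, the modulated graph of a module category satisfies $(*)$. By Proposition
\ref{frame}(ii), it determines the module category. By Proposition \ref{frame}(i) and
Lemma \ref{Bmod}, a modulated graph satisfying $(*)$ comes from a module category if and
only if all $e_i$ are nonzero in $B$. By Lemma \ref{klemma}, $e_i$ is zero in $B$ if and
only if the equation
$$(\omega-1)z=e_i\otimes e_i$$
has a solution $z\in e_i\Pi\otimes_R\Pi$. Now apply Lemma \ref{omega}. If $\Gamma_i$ is of
ADET type, then $\omega$ is nilpotent on this space, so there is a solution. If $\Gamma_i$
is not of ADET type, then $\omega$ is injective on it. A solution $z$ would be nonzero, and
its component of highest total degree would be killed by $\omega$, so there is none. Thus
the modulated graph comes from a module category exactly when $\Gamma$ has no component of
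ADET type. \qed

\section{Some applications}
\subsection{Preprojective algebras}
In \cite{O} the Koszul property of $\Pi$ is deduced from Theorem \ref{main}, for forms
which can be rescaled to satisfy $(*)$. Section \ref{refl} does not use $(*)$, so it gives
the statement for all forms. This is the non-ADET part of \cite[Conjecture 3.2]{O}.

\begin{corollary} Let $(V,E)$ be a modulated graph with no component of ADET type. Then
$\Pi$ is Koszul, and its matrix Hilbert series is $(1-At+t^2)^{-1}$.
\end{corollary}

\begin{proof} We saw in the proof of Lemma \ref{omega} that $\nu$ is injective. By
(\ref{right}), the sequence
$$0\to\Pi\xrightarrow{\ \nu\ }\Pi\otimes_RV\xrightarrow{\ \mu\ }\Pi\to R\to0$$
is then a resolution of $R$ by graded projective left $\Pi$-modules generated in degrees
$2,1,0$. Both assertions follow.
\end{proof}

\begin{remark} We make no claim of novelty here. For doubles of quivers the Corollary is
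proved in \cite{EE}, and \cite{Hu} treats preprojective algebras of hereditary tensor
algebras.
\end{remark}

\subsection{Fiber functors}
A graph with one vertex is of ADET type exactly when it has at most one loop. So Theorem
\ref{main} identifies the fiber functors $\C_q\to\Ve$ with the nondegenerate bilinear forms
$E$ on spaces of dimension at least $2$ for which $\Tr(E(E^t)^{-1})=-q-q^{-1}$. This agrees
with the results of \cite{Bi,Au} on Galois objects.

\end{document}
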